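\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=30mm,left=23.5mm,right=23.5mm,bottom=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\title{\Large\textbf{UNDECIDABILITY AND EUCLIDEAN RAMSEY THEORY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A finite Euclidean set is subtransitive if it embeds in a finite set on which a group of isometries acts transitively, and subsoluble if the group can be taken to be soluble. Such embeddings are the classical way of proving that a set is Ramsey. Ivan, Leader and Walters pointed out that no algorithm was known for recognising either property.

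We show that no such algorithm exists, even for Ramsey sets with a fixed number of points in a fixed dimension. The Ramsey property itself behaves differently: for the same kind of input it is decidable, and we show that it is complete for exponential space.
\end{abstract}

\section{Introduction}

We say that a finite set $X\subset\R^d$ is \textit{Ramsey} if, for each $k$, every $k$-colouring of a Euclidean space of high enough dimension has a colour class containing a congruent copy of $X$. The notion is due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, who proved that Ramsey sets lie on spheres. The main source of examples has been symmetry. Call $X$ \textit{subtransitive} if it is congruent to a subset of an orbit of a finite group of isometries, in any dimension, and \textit{subsoluble} if this group may be chosen to be soluble. K\v r\'i\v z \cite{K} proved that subsoluble sets are Ramsey, and Leader, Russell and Walters \cite{LRW} conjectured that the Ramsey sets are exactly the subtransitive ones.

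The picture has recently changed. P\'alv\"olgyi \cite{P} found a spherical set that is not Ramsey. A paper of OpenAI \cite{O} then characterised the Ramsey sets by a system of linear equations over the ring $\R\otimes_\Q\R$. This criterion shows that all subtransitive sets are Ramsey, and that so are some cyclic quadrilaterals known from \cite{LRW2} not to be subtransitive.

This leaves the problem of which sets have symmetric supersets. Soluble supersets have been built for simplices by Karamanlis \cite{KAR}, for many other families by Behague \cite{B}, and for generalised prisms by Ivan, Leader and Walters \cite{ILW}. Each of these needs its own construction. Indeed, it is pointed out in \cite{ILW} that no algorithm is known for testing whether a set is subsoluble, or whether it is subtransitive.

Our main result is that both problems are undecidable. To make sense of this we must say how a set is given. Fix algebraically independent reals $t_1,t_2,\dots$, for example $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$, and consider sets whose coordinates are integer polynomials in the $t_i$. With these numbers one can compute exactly, so that there is no difficulty in comparing two distances or in testing whether a set is spherical. We construct an explicit sequence of such sets $X_n$, all Ramsey, and all of the same size and dimension. The set $X_n$ is subsoluble if a certain universal program halts on input $n$, and is not even subtransitive otherwise. Thus no criterion that can be checked by a finite computation describes either class.

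For the same inputs, the criterion of \cite{O} leads to an algorithm for the Ramsey property. Our second result is that this problem is EXPSPACE-complete. In particular, unconditionally, it is not in P or NP, and it cannot even be solved in polynomial space.

The paper is organised as follows. In Section 2 we show that every linear system over $\R\otimes_\Q\R$, subject to an obvious necessary condition, can be modelled by a union of rectangles. This set is Ramsey when the system has a solution, and subtransitive when it has a solution that is a sum of squares. In Section 3 we encode the halting problem in the existence of such a sum of squares. Section 4 deals with the Ramsey property, and Section 5 contains some open problems.

We write $B=\R\otimes_\Q\R$, and for $a\in\R$ we put $a'=a\otimes1$ and $a''=1\otimes a$. The homomorphism $m:B\to\R$ is given by $m(a\otimes b)=ab$, and the involution $z\mapsto z^*$ exchanges the two factors. For a $p\times p$ matrix $M$ over $B$ and $u,v\in\R^p$ we put $M(u,v)=\sum_{a,b}u_a'v_b''M_{ab}$. We call $M$ \textit{symmetric} if $M_{ba}=M_{ab}^*$, and \textit{positive} if there are vectors $\alpha_1,\dots,\alpha_L\in\R^p$ such that
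$$M(u,v)=\sum_l(\alpha_l\cdot u)\otimes(\alpha_l\cdot v)\quad\text{for all }u,v.$$
The case $p=1$ defines the positive elements of $B$, which include the positive rationals. Positive matrices are symmetric, and are closed under addition and under multiplication by positive elements.

\section{Subtransitive sets from linear equations}

We start by recalling the classification of Ramsey sets. For $x\in\R^d$ let $\hat x=(1,x)$, with coordinates indexed by $0,\dots,d$.

\begin{theorem}[\cite{O}]\label{t:openai}
A finite set $X\subset\R^d$ is Ramsey if and only if there is a $(d+1)\times(d+1)$ matrix $P$ over $B$ with $P(\hat x,\hat x)=0$ for all $x\in X$ and $m(P_{ab})=\delta_{ab}$ for $1\le a,b\le d$. The matrix $P$ may be taken to be symmetric.
\end{theorem}

This is the form given in Section 2 of \cite{O}. It is assumed there that $X$ affinely spans $\R^d$, but this makes no difference. Indeed, viewing $P$ as a tensor of affine functions, we may restrict it to the affine hull of $X$, or extend it by adding terms $f\otimes f$ with $f$ vanishing on $X$.

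By a \textit{system} we mean a finite set $\cS$ of equations
\begin{equation}\label{e:system}
\sum_{k}\lambda_k'\,\mu_k''\,M_{a_kb_k}=0
\end{equation}
in the entries of a $p\times p$ matrix $M$, where the $\lambda_k,\mu_k$ are non-zero reals with $\sum_k\lambda_k\mu_k\delta_{a_kb_k}=0$. A \textit{solution} is a symmetric matrix $M$ over $B$ that satisfies the equations and has $m(M)=I$. Any homogeneous linear equation over $B$ can be written in the form \eqref{e:system}, and the condition on the coefficients is clearly necessary for there to be a solution.

\begin{theorem}\label{t:model}
For every system $\cS$ there is a finite set $X(\cS)$ such that
\begin{enumerate}
\item[(i)] $X(\cS)$ is Ramsey if and only if $\cS$ has a solution;
\item[(ii)] $X(\cS)$ is subtransitive if and only if $\cS$ has a positive solution.
\end{enumerate}
\end{theorem}

The set is explicit. Let $\ell\ge2$ be at least the number of terms in each equation, and let $\R^d=(\R^p)^\ell$, with standard basis vectors $e_a^i$ for $a\le p$ and $i\le\ell$. Take the orthogonal pairs
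\begin{equation}\label{e:pairs}
(e_a^i,\ e_b^j),\qquad(e_a^i+e_a^j,\ e_b^i-e_b^j),\qquad\Big(\sum_k\lambda_ke_{a_k}^k,\ \sum_k\mu_ke_{b_k}^k\Big),
\end{equation}
the first two for all $a,b$ and $i\ne j$, and the third for each equation. We are free to rescale the vectors, for example to clear denominators. Fix a transcendental $\tau$, and with each pair $(u,v)$ include also $(u,\tau v)$. List all the pairs as $(u_j,v_j)$, $1\le j\le J$, and define
$$X(\cS)=\{(\pm u_j\pm v_j,\ e_j):1\le j\le J\}\subset\R^d\times\R^J.$$
So $X(\cS)$ consists of $J$ rectangles, centred at the vertices of a regular simplex.

The main work in the proof is the following lemma. The idea of smoothing an identity in a group algebra, in order to obtain vectors that are rearrangements of each other, is taken from \cite{O}. There it is used to compare two copies of a set. We need to compare the points of a single copy, so all our weights have to be positive.

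\begin{lemma}\label{l:rows}
Suppose that $\alpha_1,\dots,\alpha_L\in\R^d$ satisfy $\sum_l\alpha_l\alpha_l^T=I$, and that $\sum_l(\alpha_l\cdot u_j)\otimes(\alpha_l\cdot v_j)=0$ for every $j$. Then $X=X(\cS)$ is subtransitive.
\end{lemma}

\begin{proof}
We will find a finite family of functions $f:X\to\R$, with positive rational weights $w_f$, such that $\sum_fw_f(f(x)-f(y))^2=\|x-y\|^2$ for all $x,y\in X$, and such that the weighted distribution of the values $f(x)$ is the same for every $x\in X$. This suffices: repeating the functions in proportion to their weights and rescaling, we obtain a copy of $X$ whose points are rearrangements of one vector.

\medskip\noindent\textit{Step 1: a random linear function.}
For $\xi\in\Z^L$ put $\alpha(\xi)=\sum_l\xi_l\alpha_l$. Fix $j$, and let $U=\alpha(\xi)\cdot u_j$ and $V=\alpha(\xi)\cdot v_j$. Choose bases $(r_a)$ and $(s_b)$ of the groups of values taken by $U$ and $V$, and write
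$$U=\sum_a(x_a\cdot\xi)\,r_a,\qquad V=\sum_b(y_b\cdot\xi)\,s_b,$$
with $x_a,y_b\in\Z^L$. The $x_a$ are linearly independent, as are the $y_b$, and our hypothesis says that $x_a\cdot y_b=0$ for all $a,b$. So all these vectors are linearly independent. Hence for some positive integer $N$ there are $\xi_{ab}^+,\xi_{ab}^-\in\Z^L$ at which $(U,V)$ equals $(Nr_a,Ns_b)$ and $(Nr_a,-Ns_b)$ respectively.

Now let $\xi$ be random, with independent coordinates, each a sum of $n$ independent variables taking the values $-1,0,1$ with probabilities $\frac16,\frac23,\frac16$. The moments of $\xi$ of order at most five are those of a centred Gaussian vector with covariance $\frac n3I$. We fix $n$ so large that all the $\xi_{ab}^\pm$, for all $j$, have positive probability.

Let $\Gamma\subset\R$ be the group generated by the $r_a$ and $s_b$ for all $j$. We regard the group algebra $\Q[\Gamma]$ as the ring of finitely supported rational measures under convolution. Write $[x]$ for the unit mass at $x$, and $\mathfrak a$ for the ideal of measures of total mass zero. For our fixed $j$ put
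$$D_\xi=([U]-[-U])([V]-[-V]),$$
and let $D_{ab}$ be its value at $\xi_{ab}^+$. Note that $D_{-\xi}=D_\xi$, and that the value at $\xi_{ab}^-$ is $-D_{ab}$.

Consider the expectation $\E D_\xi$ as a Laurent polynomial in the $[r_a]$ and $[s_b]$, treated for the moment as independent variables. It vanishes when all $[r_a]$ are $1$, and when all $[s_b]$ are $1$. It also vanishes to order at least six when all the variables are $1$. Indeed, in logarithmic coordinates its Taylor coefficients of order at most five are the same as for Gaussian $\xi$, and in that case the two factors are independent with mean zero. Multiplying by a monomial and expanding in powers of the $[r_a]-1$ and $[s_b]-1$, we deduce that
$$\E D_\xi\in\sum_{a,b}\mathfrak a^4\,([r_a]-1)([s_b]-1).$$
Let $h$ be the product, over all $j$ and all their basis elements $\gamma=r_a$ and $\gamma=s_b$, of the uniform probability measures on $\{0,\gamma,\dots,(2N-1)\gamma\}$. Then $h([r_a]-1)([s_b]-1)$ is a multiple of $D_{ab}$, so
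\begin{equation}\label{e:cancel}
h\,\E D_\xi+\sum_{a,b}\eta_{ab}D_{ab}=0\quad\text{for some }\eta_{ab}\in\mathfrak a^4.
\end{equation}

\medskip\noindent\textit{Step 2: balancing each rectangle.}
Fix a basis of $\Gamma$, and let $\beta$ be the fourth power of the uniform probability measure on a box of side $R$ in $\Gamma$. All estimates below are as $R\to\infty$. The support of $\beta$ lies in an interval of length $O(R)$, and $\|\theta\beta\|_1=O(R^{-i})$ for fixed $\theta\in\mathfrak a^i$ and $i\le4$. Put $\phi=h\beta$, and write $\eta_{ab}\beta=\epsilon_{ab}(\nu_{ab}^+-\nu_{ab}^-)$, where the $\nu_{ab}^\pm$ are probability measures supported in an interval $[-O(R),O(R)]$ and $0\le\epsilon_{ab}=O(R^{-4})$.

Let $c$ have law $\phi$, independently of $\xi$. For each $j$ we define $c_j$ to be $c$, with the following exception. If $\xi$ is $\xi_{ab}^+$ or $-\xi_{ab}^+$ then, with probability $\epsilon_{ab}/(2\,\mathbb P(\xi=\xi_{ab}^+))$, we instead draw $c_j$ from $\nu_{ab}^+$. We do the same with $\xi_{ab}^-$ and $\nu_{ab}^-$. These extra choices are made independently for different $j$. The law of $(\xi,c_1,\dots,c_J)$ is unchanged when $\xi$ is negated, and $\E(c_j-c)^2=O(R^{-2})$.

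Our first functions are $(x,e_j)\mapsto\alpha(\xi)\cdot x+c_j$, weighted by their probabilities. On the $j$th rectangle the values are $c_j\pm U\pm V$. By symmetry, opposite vertices receive the same distribution. The alternating sum of the four distributions is
$$\E\big([c_j]D_\xi\big)=\phi\,\E D_\xi+\sum_{a,b}\epsilon_{ab}\big((\nu_{ab}^+-\phi)-(\nu_{ab}^--\phi)\big)D_{ab},$$
which is zero by \eqref{e:cancel}. So all four vertices receive the same distribution, say $\phi_j$.

\medskip\noindent\textit{Step 3: balancing different rectangles.}
The measure $\phi_j$ is within $O(R^{-4})$, in the $\ell_1$ norm, of $\phi\,\E([U+V])$, and both are supported in an interval of length $O(R)$. Also $\E([U+V])-1\in\mathfrak a^2$, since $U+V$ has mean zero. Thus $\phi-\phi\,\E([U+V])$ is a sum of terms $([\gamma]-1)\theta_\gamma\beta$, with $\gamma$ in our basis of $\Gamma$ and $\theta_\gamma\in\mathfrak a$ fixed. It follows that we can write
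$$\phi-\phi_j=\sum_kw_k([z_k]-[\tilde z_k])\quad\text{with}\quad\sum_kw_k(z_k-\tilde z_k)^2=O(1/R),$$
where the $w_k$ are positive rationals. For each $j$ and $k$ we add, with weight $w_k$, the function equal to $z_k$ on the $j$th rectangle and to $\tilde z_k$ elsewhere. Now every point of $X$ receives the same distribution, namely $\phi$ plus the sum of all the $w_k[\tilde z_k]$.

\medskip\noindent\textit{Step 4: correcting the distances.}
Multiply all weights by $3/n$. By the symmetry in $\xi$, our functions so far give $(x,e_i)$ and $(y,e_j)$ squared distance $\|x-y\|^2+\varepsilon_{ij}$, where $\varepsilon_{jj}=0$ and $0\le\varepsilon_{ij}=O(1/R)$. We must add $2-\varepsilon_{ij}$ for $i\ne j$. For this we use the familiar fact that a nearly regular simplex embeds in a box (see \cite{FR}). Giving the rectangles independent uniform values $\pm1$ contributes $2$ to each pair. If we condition on rectangles $i$ and $j$ having the same value, then this pair gets $0$ and all the others still get $2$. Fix $R$ with $\varepsilon=\sum_{i<j}\varepsilon_{ij}/2\le1$. We add the unconditioned family with its values multiplied by $\sqrt{1-\varepsilon}$, and the conditioned families with their values multiplied by $\sqrt{\varepsilon_{ij}/2}$. Each family gives the same distribution at every point, and the distances are now correct.
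\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
Call a symmetric $d\times d$ matrix $W$ over $B$ \textit{admissible} if $m(W)=I$ and $W(u_j,v_j)=0$ for all $j$. The first two kinds of pair in \eqref{e:pairs} say that $W$ is block diagonal with $\ell$ equal blocks $M$, and the third kind says that $M$ satisfies $\cS$. So admissible matrices correspond to solutions, and $W$ is positive if and only if $M$ is.

Suppose that $P$ is symmetric, and that $P(\hat x,\hat x)$ is constant on each rectangle. Let $W$ be the block of $P$ belonging to $\R^d$. The alternating sum over the rectangle given by $(u,v)$ is $4(W(u,v)+W(v,u))$. Using both $(u,v)$ and $(u,\tau v)$ we get
$$W(u,v)+W(v,u)=0=\tau''W(u,v)+\tau'W(v,u).$$
Now $\tau'-\tau''$ is not a zero divisor, because $B$ is free over the domain $\Q(\tau)\otimes\Q(\tau)$. Hence $W(u,v)=0$.

By Theorem~\ref{t:openai}, this shows that if $X(\cS)$ is Ramsey then there is an admissible matrix. Conversely, if $W$ is admissible then $W(x,x)$ takes a single value $\gamma_j$ at the four points $x=\pm u_j\pm v_j$. We obtain a matrix $P$ as in Theorem~\ref{t:openai} from $0\oplus W\oplus I$ by setting $P_{d+j,0}=-1-\gamma_j$. This proves (i).

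If $X(\cS)$ is subtransitive then it is congruent to a subset of an orbit of a finite orthogonal group $G$. The isometric embedding $x\mapsto|G|^{-1/2}(gx)_{g\in G}$ turns its points into rearrangements of one vector. The coordinates of this copy are affine functions $f_l(x,e_j)=\alpha_l\cdot x+c_{lj}$, and $\sum_l\alpha_l\alpha_l^T=I$ since the sides of the rectangles span $\R^d$. As $\sum_lf_l\otimes f_l$ is constant on $X(\cS)$, the argument above shows that the positive matrix defined by the $\alpha_l$ is admissible. The other direction of (ii) is Lemma~\ref{l:rows}.
\end{proof}

We will also want unknowns on which positivity imposes no restriction.

\begin{lemma}\label{l:free}
If $z\in B$ and $m(z)=0$, then there is a positive $2\times2$ matrix $M$ with $m(M)=I$ and $M_{12}=z$.
\end{lemma}

\begin{proof}
Let $z=\sum_la_l\otimes b_l$, and take rationals $r_l$ close to $b_l$. Then $z=\sum_la_l\otimes(b_l-r_l)+(\sum_lr_la_l)\otimes1$, and in each term the product of the two factors is as small as we wish. Moving rational scalars across the tensor sign, we get $z=\sum_lx_l\otimes y_l$ with $\sum x_l^2\le1$ and $\sum y_l^2\le1$. Take the vectors $(x_l,y_l)$, together with suitable multiples of $(1,0)$ and $(0,1)$.
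\end{proof}

So we may allow a system to contain extra \textit{free unknowns}, ranging over $\ker m$. Each of them is the off-diagonal entry of a new $2\times2$ diagonal block of $M$.

\section{The halting problem and subsoluble sets}

We use Conway's model of computation \cite{C}. A program is a finite list of positive fractions. Starting from an integer $n\ge2$, we repeatedly multiply by the first fraction in the list for which the product is an integer, and we halt if there is none. These programs simulate register machines, so we may fix one for which the set of inputs on which it halts is not computable. Here is our main result.

\begin{theorem}\label{t:main}
There are integers $d,r,s$ and an algorithm that, given $n\ge2$, produces a Ramsey set $X_n\subset\Z[t_1,\dots,t_r]^d$ of size $s$ with the following property. If the program halts on input $n$ then $X_n$ is subsoluble, and otherwise $X_n$ is not subtransitive. In particular, no algorithm decides whether a finite set is subtransitive, or whether it is subsoluble.
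\end{theorem}

It follows in the usual way that, if ZFC is consistent, then some $X_n$ is not subtransitive although ZFC cannot prove this.

The proof has three parts. In Lemma~\ref{l:places} we construct systems for which the only obstruction to a positive solution is a valuation with certain symmetries. In Lemma~\ref{l:halt} we arrange that such a valuation has to record an infinite run of the program. Finally, Lemma~\ref{l:soluble} replaces symmetric groups by soluble ones.

A \textit{place} of a field $F\subset\R$ is a map $\wp:F\to\C\cup\{\infty\}$ such that $\cO=\wp^{-1}(\C)$ is a ring, $\wp$ is a unital homomorphism on $\cO$, and $\wp(1/a)=1/\wp(a)$ for $a\ne0$. Then $\cO$ is a valuation ring containing $\Q$. The places form a closed subset of the compact space $(\C\cup\{\infty\})^F$. We will use Chevalley's extension theorem: any homomorphism from a subring of $F$ to $\C$ extends to a place of $F$. The same holds with any algebraically closed field in place of $\C$.

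A \textit{link} $\varphi\sim\psi$ is a pair of tuples of elements of $F$, of the same length, each algebraically independent over $\Q$. A place \textit{respects} the link if
$$\wp(h(\varphi))=\overline{\wp(h(\psi))}\quad\text{for every rational function $h$ over $\Q$.}$$

\begin{lemma}\label{l:places}
Given links $\varphi_i\sim\psi_i$ in $F$, for $1\le i\le k$, with $\varphi_1\ne\psi_1$, and a real $\sigma$ transcendental over $F$, there is a system with the following properties. It has a solution, and it has a positive solution if and only if no place of $F$ respects all the links.
\end{lemma}

We will need a theorem of Quillen \cite{Q}: if $H(y,\bar y)$ is a bihomogeneous polynomial that is strictly positive on $\C^D\setminus\{0\}$, then $\|y\|^{2N}H$ is a sum of squared moduli of polynomials in $y$ for all large $N$. A connection between such sums of squares and blowing up, which lies behind our use of places, appears in work of Varolin \cite{V}.

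\begin{proof}
Put $\delta=\sigma'-\sigma''$ and $\kappa=1+\sigma'\sigma''$. Let $g_{ia}=\varphi_{ia}'-\psi_{ia}''$, where $a$ indexes the entries of the tuples, and let $J_i$ be the ideal of $B$ that these generate. Note that $h(\varphi_i)'-h(\psi_i)''\in J_i$ for every rational function $h$. Our unknowns are a $2k\times2k$ matrix $M$ and free unknowns $z_{ia}$. Writing $A=M_{11}$ and $N_i=M_{2i-1,2i}$, the equations are
\begin{equation}\label{e:main}
M_{bb}=A\ \text{ for all }b,\qquad N_i=\sum_ag_{ia}z_{ia}\ \text{ for all }i,\qquad\delta A=2\kappa\sum_iN_i.
\end{equation}

Here is a way to build solutions. The matrices
$$H_\pm=\begin{pmatrix}\kappa&\pm\delta\\ \pm\delta^*&\kappa\end{pmatrix}$$
are positive, as is shown by the vectors $(1,\mp\sigma)$ and $(\sigma,\pm1)$. Suppose that $K_i=K_i^*\in J_i$, and that $K=\sum_iK_i$ has $m(K)>0$. Multiplying all $K_i$ by some $\lambda\otimes\lambda$, we may assume that $m(\kappa K)=1$. Let $M$ be block diagonal, with $i$th block
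$$\tfrac14(2K+K_i)H_++\tfrac14(2K-K_i)H_-.$$
Then $A=\kappa K$ and $N_i=\delta K_i/2$, and the $z_{ia}$ may be taken to be multiples of $\delta$. So we have a solution, and it is positive if all the $2K\pm K_i$ are. Since some $g=g_{1a}$ has $m(g)\ne0$, the choice $K_1=gg^*$ and $K_2=\dots=K_k=0$ shows that there is always a solution.

\medskip
Suppose first that no place respects all the links. By compactness there are finitely many pairs $(p_e,q_e)$, each of the form $(h(\varphi_i),h(\psi_i))$ for some $h$ and some $i=i(e)$, such that every place has $\wp(p_e)\ne\overline{\wp(q_e)}$ for some $e$. Let $w\in F^D$ be the Kronecker product of all the vectors $(1,p_e)$ and $(1,q_e)$, and put
$$L=\prod_e(1+p_e'p_e'')(1+q_e'q_e'')=\sum_lw_l'w_l''.$$
Let $L_e\in J_{i(e)}$ be obtained from this product by replacing the two factors belonging to $e$ with
$$(p_e'-q_e'')(p_e''-q_e')=p_e'p_e''+q_e'q_e''-(p_eq_e)'-(p_eq_e)''.$$
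Expanding gives $L_e=Q_e(w',w'')$, where $Q_e$ is a symmetric bilinear form with integer coefficients. If $y$ is the Kronecker product of complex unit vectors $(a_e,b_e)$ and $(c_e,d_e)$, then the same expansion gives $Q_e(y,\bar y)=|b_e\bar c_e-a_e\bar d_e|^2$.

Let $Y\subset\C^D\setminus\{0\}$ be the common zero set of the homogeneous rational polynomials that vanish at $w$. If $y\in Y$ and $y_j\ne0$, then $w_l/w_j\mapsto y_l/y_j$ defines a ring homomorphism, which extends to a place $\wp$. Hence $y$ is proportional to the Kronecker product of homogeneous coordinates of the points $\wp(p_e)$ and $\wp(q_e)$. So on $Y$ the numbers $Q_e(y,\bar y)$ are non-negative and not all zero. Put $P_i=\sum_{i(e)=i}Q_e$ and $P=\sum_iP_i$. Then each form $H=2P\pm P_i$ has $H(y,\bar y)>0$ on $Y$.

Choose rational forms $f_j$, of a common degree $t\ge1$, that vanish at $w$ and cut out $Y$. For a large integer $C$, the polynomial $\|y\|^{2t-2}H(y,\bar y)+C\sum_j|f_j(y)|^2$ is strictly positive on the unit sphere. By Quillen's theorem, its product with a high power of $\|y\|^2$ has a positive semidefinite coefficient matrix. This matrix is rational, so the product is a positive rational combination of terms $f(y)f(\bar y)$, with each $f$ a polynomial over $\Q$. Substituting $w'$ for $y$ and $w''$ for $\bar y$, we see that $L^NH(w',w'')$ is a positive element of $B$ for all large $N$.

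Now take $K_i=L^NP_i(w',w'')\in J_i$. All the $2K\pm K_i$ are positive, and $m(K)>0$ because $w\in Y$. Thus \eqref{e:main} has a positive solution.

\medskip
Suppose instead that a place $\wp$ respects all the links. Extend it to a place of $\R$ with $\wp(\sigma)=\sqrt{-1}$, and let $\cO\subset\R$ be its valuation ring. On the subring $\cO\otimes_\Q\cO$ of $B$ we have a homomorphism
$$\chi(a\otimes b)=\wp(a)\overline{\wp(b)}.$$
We claim that $\chi$ vanishes on $J_i\cap(\cO\otimes_\Q\cO)$. The rational functions $h$ with $h(\varphi_i)\in\cO$ are the same as those with $h(\psi_i)\in\cO$, and they form a valuation ring $S$. Let $S$ act on the first factor through $\varphi_i$ and on the second through $\psi_i$. Since $\wp$ respects the link, $\chi$ factors through $\cO\otimes_S\cO$. Torsion-free modules over a valuation ring are flat, so $\cO\otimes_S\cO\to\R\otimes_S\R$ is injective. Finally, $J_i$ maps to zero in $\R\otimes_S\R$, because $S$ contains each variable or its inverse. This proves the claim.

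Now suppose that $M$ is a positive solution, given by vectors $\alpha_l\in\R^{2k}$. Among their non-zero coordinates choose one, $w$ say, of least valuation. The matrix $\tilde M=M/(w\otimes w)$ has entries in $\cO\otimes_\Q\cO$, and $\chi(\tilde M_{bb})=\sum_l|\wp(\alpha_{lb}/w)|^2$ is at least $1$ for some $b$. The diagonal entries are equal, so $\chi(\tilde M_{11})\ge1$. On the other hand $\chi(\tilde M_{2i-1,2i})=0$ for all $i$, by the claim. As $\chi(\delta)=2\sqrt{-1}\ne0$, this contradicts the last equation of \eqref{e:main}.
\end{proof}

A link $(x,t)\sim(\tilde x,\tilde t)$ should be thought of as saying that $t$ is the same power series in $x$ as $\tilde t$ is in $\tilde x$. So links can express functional equations. We use an equation of the kind that Berg and Meinardus \cite{BM} attached to the Collatz problem.

\begin{lemma}\label{l:halt}
Given $n\ge2$, one can write down links in $\Q(t_1,\dots,t_{r-1})$ such that some place respects them all if and only if the program does not halt on input $n$. Here $r$, the number of links and their lengths do not depend on $n$.
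\end{lemma}

\begin{proof}
Let $q$ be the product of the denominators in the program. Multiplying all the fractions by a prime greater than $2q$ does not change which fraction is used at any step, so we may assume that they are all at least $2$. The action taken at an integer depends only on its residue $i\in\{0,\dots,q-1\}$ modulo $q$. Let $H$ be the set of residues at which we halt, which is non-empty. For $i\notin H$ let $b_i/q$ be the fraction used, so that $b_i\ge2q$ is an integer, and for $i\in H$ put $b_i=1$.

Let $n=n_0<n_1<\cdots$ be the run, finite or infinite. Put $f(x)=\sum_kx^{n_k}$, and let $f_i$ consist of the terms with $n_k\equiv i\pmod q$. If $\zeta$ is a primitive $q$th root of unity, then
\begin{equation}\label{e:functional}
qf_i(x)=\sum_{j=0}^{q-1}\zeta^{j(q-i)}f(\zeta^jx),\qquad f(y^q)=y^{qn}+\sum_{i\notin H}f_i(y^{b_i}).
\end{equation}
Moreover, $\sum_{i\in H}f_i$ is zero if the run is infinite, and is a single monomial if it is finite.

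Name our independent transcendentals $y$, $\omega$, $z$ and $z_{ij}$ for $0\le i,j<q$. With $\Phi_q$ the cyclotomic polynomial, put
$$E_1=\Phi_q(\omega),\qquad E_2=qz-qy^{qn}-\sum_{i\notin H}\sum_j\omega^{j(q-i)}z_{ij},\qquad E_3=\sum_{i\in H}\sum_j\omega^{j(q-i)}z_{ij}.$$
The links are
\begin{enumerate}
\item[(a)] $(g)\sim(g/(1+g))$, for $g\in\{y,\ z/y^q,\ E_1,\ E_2,\ E_3\}$;
\item[(b)] $(y,E)\sim(y,E/y)$, for $E\in\{E_1,E_2,E_3\}$;
\item[(c)] $(y^q,z)\sim(\omega^jy^{b_i},z_{ij})$, for all $i,j$.
\end{enumerate}

Suppose that the run is finite, so that $f$ is a polynomial, and that a place $\wp$, with valuation ring $\cO$, respects these links. The only solution of $\bar c=c/(1+c)$ in $\C\cup\{\infty\}$ is $c=0$, so $\wp$ vanishes at the five elements in (a). The links (b) give $\wp(E/y^k)=\overline{\wp(E/y^{k+1})}$ for all $k$. Hence $E_1,E_2,E_3$ lie in the ideal $\mathfrak n=\bigcap_ky^k\cO$. In particular $\omega\in\cO$, and the first identity in \eqref{e:functional} holds modulo $\mathfrak n$ with $\omega$ in place of $\zeta$.

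We have $z-f(y^q)\in y^{qk}\cO$ for $k=1$. Suppose that this holds for some $k\ge1$. Applying (c) to the rational function $(T_2-f(T_1))/T_1^k$ gives
\begin{equation}\label{e:approx}
z_{ij}-f(\omega^jy^{b_i})\in y^{b_ik}\cO\quad\text{for all }i,j.
\end{equation}
Substituting into $E_2\in\mathfrak n$, and using \eqref{e:functional} and the fact that $b_i\ge2q$ for $i\notin H$, we obtain $z-f(y^q)\in y^{2qk}\cO$. So \eqref{e:approx} holds for arbitrarily large $k$. Therefore $E_3\equiv q\sum_{i\in H}f_i(y)$ modulo $\mathfrak n$, and so some power of $y$ lies in $\mathfrak n$. This gives $1/y\in\cO$, contradicting $\wp(y)=0$.

Now suppose that the run is infinite. Since $n_{k+1}\ge2n_k$, Hadamard's gap theorem shows that $f$ is transcendental over $\C(x)$. Let $\Omega$ be the algebraically closed field of complex Puiseux series in a variable $x$. The assignment
$$y\mapsto x,\qquad\omega\mapsto\zeta,\qquad z\mapsto f(x^q),\qquad z_{ij}\mapsto f(\zeta^jx^{b_i})$$
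extends to a place $\wp_1$ with values in $\Omega\cup\{\infty\}$, and this sends $E_1,E_2,E_3$ to zero. Let $\wp$ be $\wp_1$ followed by evaluation at $x=0$. We check that, for each link and each non-zero rational function $h$, the two sides give the same element of $\Q\cup\{\infty\}$.

In (a) we have $\wp(g)=\wp(g/(1+g))=0$, using $n\ge2$ when $g=z/y^q$. So both sides give $h(0)$. In (b), write $h=T_2^k\,h_0(T_1,T_2)$, where $h_0(T_1,0)$ is defined and non-zero. Under $\wp_1$ both sides go to $0$, to $\infty$ or to $h_0(x,0)\in\Q(x)$, according as $k>0$, $k<0$ or $k=0$. In (c), the transcendence of $f$ shows that $\gamma(x)=h(x,f(x))$ is a well-defined Laurent series over $\Q$. Under $\wp_1$ the two sides go to $\gamma(x^q)$ and $\gamma(\zeta^jx^{b_i})$, so under $\wp$ both go to $\gamma(0)$. Thus $\wp$ respects all the links.
\end{proof}

These two lemmas already show that subtransitivity is undecidable. For subsolubility we need one more ingredient, for which we claim no novelty. It is P\'alv\"olgyi's letter-splitting argument \cite{P2}, in the form given by Hubi\v cka, Kone\v cn\'y, Soki\'c and Todor\v cevi\'c \cite[Section 3]{HKST}, read as a statement about groups instead of colourings.

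\begin{lemma}\label{l:soluble}
For every word $u$ there are an integer $k\ge1$ and a word $c$ such that the words consisting of $k$ copies of $z$ followed by $c$, as $z$ runs over the rearrangements of $u$, lie in one orbit of a soluble group of permutations of the positions.
\end{lemma}

\begin{proof}
Say that a list $(f_i)$ of maps from a finite set to a finite alphabet \textit{collapses} an equivalence relation if there is a soluble group, permuting the indices $i$, such that the words $(f_i(x))$ and $(f_i(y))$ are in the same orbit whenever $x$ and $y$ are equivalent. Taking wreath products gives the following rule.

\smallskip\noindent$(*)$ If $(h_j)$ collapses a relation $R$ on $Y$, and $(f_i)$ is a list of maps into $Y$ whose reductions modulo $R$ collapse $S$, then $(h_jf_i)$ collapses $S$.

\smallskip\noindent In particular, if maps $f_i:Y\to Y$ preserve $R$ and collapse $S$, then $(h_jf_i)$ collapses the relation generated by $R$ and $S$.

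Call a finite group $G$ \textit{good} if, for every action on a finite set, the orbit relation is collapsed by a list of group elements and constant maps, containing at least one group element. It is enough to check this for the regular action. Indeed, a list for the regular action gives a list collapsing any one orbit, and these lists can be combined by the previous remark. The same remark shows that if $G$ and $H$ are good and $H$ normalises $G$, then $GH$ is good. Clearly $C_2$ is good.

We prove by induction on $n$ that the lemma holds for words of length $n$ and that $S_n$ is good, the case $n=1$ being trivial. Let $u$ have length $n\ge2$ and set of letters $C$. We use a second induction on $|C|$, which we may assume is at least $2$. Delete from $u$ one occurrence of each of two distinct letters $a,b$, leaving a word $v$. The group $K=S_{n-1}\wr C_2$ is good, and acts on $Y=C^{n-1}\times C^{n-1}$. For a rearrangement $z$ of $u$ let
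$$F_j(z)=(z\text{ with its $j$th letter deleted},\ z_jv)\in Y.$$
The $K$-orbit of $F_j(z)$ depends only on the letter $z_j$. Call it $\rho(z_j)$, and note that $\rho(a)=\rho(b)$. By the lemma for $\rho(u)$, which has fewer distinct letters, some list of maps $F_j$ and constants collapses all the rearrangements of $u$ after reduction modulo $K$. By $(*)$, the rearrangements are collapsed by a list of constants and maps $gF_j$ with $g\in K$, containing at least one of the latter. Each $gF_j(z)$ consists of $z_1,\dots,z_n$, once each, together with constant letters, in a fixed order. After reordering the positions, this is the lemma for $u$.

Finally, $S_n$ acts regularly on the rearrangements of $12\cdots n$. The stabiliser of the first position is good, and its orbits are given by the first letter. Modulo these orbits, a permutation moving position $j$ to the front is the map $z\mapsto z_j$. So the lemma for $12\cdots n$, together with $(*)$, shows that $S_n$ is good.
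\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Lemma~\ref{l:places}, with $\sigma=t_r$, to the links of Lemma~\ref{l:halt}, and let $\cS_n$ be the resulting system. Put $X_n=X(\cS_n)$, with $\tau=t_r$ and with denominators cleared in \eqref{e:pairs}. The numbers of unknowns, equations and terms in \eqref{e:main} do not depend on $n$, so neither do the size and dimension of $X_n$. By Theorem~\ref{t:model}, $X_n$ is Ramsey, and it is subtransitive exactly when the program halts on input $n$. In that case Lemma~\ref{l:rows} realises $X_n$ as a set of rearrangements of a real vector. The map in Lemma~\ref{l:soluble} multiplies all distances by $\sqrt k$, so $X_n$ is subsoluble.
\end{proof}

\section{Recognising Ramsey sets}

We now turn to the Ramsey property. As before, the input is a list of points whose coordinates are integer polynomials in the $t_i$, but now the number of points, the dimension and the number of variables may all vary.

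\begin{theorem}\label{t:expspace}
Deciding whether such a set is Ramsey is EXPSPACE-complete. It remains EXPSPACE-hard if we are promised that the set is either subtransitive or not Ramsey.
\end{theorem}

For the lower bound we use the theorem of Mayr and Meyer \cite{MM}: it is EXPSPACE-hard to decide whether two words $\alpha,\beta$ are equivalent in a finitely presented commutative semigroup. Their construction shows that this is so even when the equivalence class of $\alpha$ is promised to be finite (see Koppenhagen and Mayr \cite{KM}). For the upper bound we use Hermann's theorem \cite[Theorem 3.2]{A}: the solutions of $s$ homogeneous linear equations over $\Q[x_1,\dots,x_N]$, with coefficients of degree at most $D$, are generated by those of degree at most $(2sD)^{2^N}$.

\begin{proof}
Take a presentation with letters $Y_1,\dots,Y_k$, and words $\alpha,\beta$ such that the class of $\alpha$ is finite. By introducing new letters for products of two letters, which keeps the class finite, we may assume that $\alpha$ and $\beta$ are letters and that the relations are binomials $g_i(Y)$ of degree at most $2$. Let $y_j=t_j'-t_j''$ for $1\le j\le k+1$. Consider the system with a $1\times1$ matrix $M$, free unknowns $z_i$ and the single equation
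\begin{equation}\label{e:word}
y_{k+1}\big(\alpha(y)-\beta(y)\big)M_{11}=\sum_ig_i(y)z_i.
\end{equation}
Each coefficient is a sum of boundedly many elementary tensors, so the set $X$ given by Theorem~\ref{t:model} can be written down in polynomial time.

If $\alpha$ and $\beta$ are equivalent then $\alpha-\beta$ lies in the ideal generated by the $g_i$. So \eqref{e:word} holds with $M_{11}=1$ and with each $z_i$ a multiple of $y_{k+1}$. Thus $X$ is subtransitive and Ramsey.

Conversely, suppose that $X$ is Ramsey, so that \eqref{e:word} has a solution. Extending $t_1,\dots,t_{k+1}$ to a transcendence basis, we obtain commuting derivations $\partial_j$ of $\R$ with $\partial_jt_i=\delta_{ij}$. The map
$$a\otimes b\mapsto\sum_\nu\frac{(\partial^\nu a)\,b}{\nu!}\,Y^\nu$$
is a homomorphism from $B$ to $\R[[Y_1,\dots,Y_{k+1}]]$. It sends $y_j$ to $Y_j$, and $M_{11}$ to a unit. Hence $Y_{k+1}(\alpha-\beta)$ lies in the ideal of the power series ring generated by the $g_i$. Consider the functional that adds up the coefficients of $Y_{k+1}w$ over the finitely many words $w$ equivalent to $\alpha$. It vanishes on this ideal, and so $\beta$ is equivalent to $\alpha$. This proves hardness.

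For the upper bound we follow Mayr's method for ideal membership \cite{M}. Let $X\subset\Z[t_1,\dots,t_r]^d$. The equations $P(\hat x,\hat x)=0$ of Theorem~\ref{t:openai} have coefficients in the polynomial ring $\Q[t',t'']$. The ring $B$ is free over a localisation of this ring, and hence flat over it, so the solutions over $B$ are generated by the polynomial solutions. By Hermann's theorem, those of degree at most $\Delta$ suffice, where $\Delta$ is doubly exponential in the size of the input. Thus $X$ is Ramsey if and only if $I$ is in the real span of the matrices $(m(P_{ab}))_{a,b\ge1}$ given by these generators. By Cramer's rule, this happens if and only if there is a polynomial solution $P$ of degree at most $(d^2+1)\Delta$ for which this matrix is $h(t)I$ with $h\ne0$.

This is a question about homogeneous linear equations over $\Q$ in the coefficients of $P$ and $h$: we must decide whether adding the equations $h=0$ increases the rank. The matrices have doubly exponential size, and any entry can be computed in exponential space. The rank of a rational matrix can be found in polylogarithmic parallel time \cite{IMR}, and hence in polylogarithmic space. So exponential space suffices.
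\end{proof}

\section{Open Problems}

The dimension in Theorem~\ref{t:main} is fixed but very large, and our construction needs a new direction for each rectangle. It gives no information about the plane.

\begin{question}
Is there an algorithm that decides whether a finite subset of $\Z[t_1,t_2,\dots]^2$ is subtransitive?
\end{question}

We have also used many independent transcendentals. The places in Lemma~\ref{l:halt} carry an entire power series, and this is not possible for a field of transcendence degree one. So the answer may well be different in that case.

\begin{question}
Is subtransitivity decidable for sets whose coordinates are polynomials in a single transcendental? What about two?
\end{question}

Finally, one can fix the number of colours. Call $X$ \textit{$k$-Ramsey} if every $k$-colouring of a space of high enough dimension contains a monochromatic copy of $X$. Theorem~\ref{t:expspace} says nothing about any particular $k$, since the colourings from \cite{O} that avoid a non-Ramsey set use a number of colours that grows with the size of the set.

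\begin{question}
Is there an algorithm that decides whether a finite set is $2$-Ramsey?
\end{question}

\end{document}
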